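\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{\indent\bf Theorem}[section]
\newtheorem{lem}[thm]{\indent\bf Lemma}
\newtheorem{prop}[thm]{\indent\bf Proposition}
\newtheorem{cor}[thm]{\indent\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}{\indent\it Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\tr{\mathrm{tr\,}}
\def\diag{\mathrm{diag}}
\def\dist{\mathrm{dist}}
\def\ve{\varepsilon}
\allowdisplaybreaks
\begin{document}
\title[The fifth Painlev\'e equation at the origin]{The complete table of critical behaviours of the fifth Painlev\'e transcendents at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
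For all values of the parameters, we classify all solutions of the fifth Painlev\'e equation by their behaviour at the origin. Each solution occurs exactly once in a table of six families of convergent series, and the monodromy invariants are computed for every entry. On the whole universal covering, each solution is a quotient of entire functions of $(x^{\sigma},x^{1-\sigma})$ or of $(1/\log x,\,x\log^2x)$. For a non-real exponent $\sigma$ we locate all the zeros, poles and $1$-points near the origin, uniformly in $\arg x$. This confirms a conjecture of Shimomura.
\end{abstract}
\maketitle

\section{Introduction}\label{sc1}
The critical behaviours of the sixth Painlev\'e transcendents were tabulated by Guzzetti \cite{Gu}. We are concerned with the corresponding table at $x=0$ for the fifth Painlev\'e equation
\begin{align*}
\tag*{(V)}
y''={}&\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)(y')^2-\frac{y'}x
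+\frac{(y-1)^2}{8x^2}\Bigl((a+b)^2y-\frac{(a-b)^2}y\Bigr)+\frac{cy}x-\frac{y(y+1)}{2(y-1)},
\end{align*}
where
$$
a=\theta_0-\theta_x,\qquad b=\theta_\infty,\qquad c=1-\theta_0-\theta_x,\qquad \theta=(\theta_0,\theta_x,\theta_\infty)\in\C^3 .
$$
It governs the isomonodromy deformation of the system
\begin{equation}\label{lin}
\frac{dY}{d\lambda}=\Bigl(\frac{\cA_0(x)}{\lambda}+\frac{\cA_x(x)}{\lambda-x}+\frac J2\Bigr)Y,
\end{equation}
in which $\cA_0$, $\cA_x$ have eigenvalues $\pm\theta_0/2$, $\pm\theta_x/2$ and $(\cA_0+\cA_x)_{11}=-\theta_\infty/2$ \cite{JM}.

The generic asymptotics at $x=0$ and their monodromy data are due to Jimbo \cite{J} and to Andreev and Kitaev \cite{AK}. Solutions meromorphic at $x=0$ are treated in \cite[\S37]{GLS} and \cite{KO}, and formal expansions in \cite{BP}. The closest work to ours is that of Shimomura \cite{Sh}. As a step toward a table, he constructed convergent series solutions of complex power, inverse logarithmic and Taylor type, and found their monodromy data. His main family \cite[Theorem 2.1]{Sh} requires $(\sigma^2-(\theta_0\pm\theta_x)^2)(\sigma^2-\theta_\infty^2)\ne0$ for the exponent $\sigma$, and its series converge in two disjoint spiral domains. Along such domains he found sequences of zeros, poles and $1$-points, and conjectured that there are no others \cite[\S2.3]{Sh}. Later Lisovyy, Nagoya and Roussillon \cite{LNR} proved, for generic monodromy, a Fredholm determinant formula for the $\tau$-function and the expansion conjectured in \cite{GIL}. The geometry of the limit $x\to0$, with its pencils of conics, was studied by Joshi and Radnovi\'c \cite{JR} and by Morbello \cite{Mo}. Kitaev and Vartanian \cite{KV} classified the solutions of the degenerate third Painlev\'e equation at the origin. They remark that, to their knowledge, such a classification had not been completed for (V), though they expect their tools to apply.

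In this paper we complete the table, with no condition on the parameters or on the solution. The series of complex power type is freed from the genericity condition and converges in a single domain, with a radius uniform for large $\sigma$ (Theorem \ref{thm1}). Every solution of (V) occurs in the table exactly once (Theorem \ref{thm2}), and has a representation valid for all $x$ (Theorem \ref{thm3}). We prove the conjecture on zeros, poles and $1$-points, uniformly in $\arg x$ (Theorems \ref{thm4} and \ref{thm5}), and give the monodromy invariants of all entries (Theorem \ref{thm6}).

The results are stated in Section \ref{sc2}. In Section \ref{sc3} we write (V), in two ways, as a perturbation of a linear equation. The series are constructed in Section \ref{sc4}, and Section \ref{sc5} shows that they exhaust the solutions obeying a growth bound. Section \ref{sc6} supplies this bound for an arbitrary solution by a Birkhoff factorisation. The use of factorisation in isomonodromy problems goes back to Malgrange \cite{Ma}, and the decomposition along a circle is that of \cite{CGL,LNR}; what we add is its meromorphic continuation to the degenerate limit for arbitrary monodromy. Sections \ref{sc7} through \ref{sc9} finish the proofs. The last of them starts from the known generic monodromy formula.

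We use the following notation:

(1) $\cR$ is the universal covering of $\C\setminus\{0\}$, and $\delta=x\,d/dx$;

(2) $I$ is the identity matrix, $J=\diag[1,-1]$, and $\Delta=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$;

(3) $\Sigma_*=(-\infty,-1]\cup\{0\}\cup[1,\infty)$;

(4) $\Gamma_t(z)=\Gamma(\frac{z+t}2)\Gamma(\frac{z-t}2)$ and $P_n(t)=\prod_{j=1}^n(t+n+1-2j)$.

Solutions of (V) are meromorphic on $\cR$ \cite{GLS}. The constants $0$, $1$, $\infty$ are not counted as solutions.

\section{Main results}\label{sc2}
\subsection{Solutions near $x=0$}
We use two changes of the unknown, labelled by $p\in\{0,1\}$:
\begin{equation}\label{chart}
y=\frac{w-1}{w+1}\quad(p=0),\qquad\qquad y=\Bigl(\frac{4+xw}{4-xw}\Bigr)^2\quad(p=1).
\end{equation}
Set $(\alpha,\beta,\gamma)=(1,ab,a^2+b^2)$ if $p=0$, and $(\alpha,\beta,\gamma)=(0,c,1)$ if $p=1$. Let $D_p(\sigma)=\alpha\sigma^4-\gamma\sigma^2+\beta^2$, that is,
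$$
D_0(\sigma)=(\sigma^2-a^2)(\sigma^2-b^2),\qquad D_1(\sigma)=c^2-\sigma^2 .
$$
A \emph{datum} is a quadruple $(p,\sigma,A,B)\in\{0,1\}\times\C^3$ of one of the following types. Each has a \emph{leading term} $w^0$.
\begin{itemize}
\item[(P)] $\sigma\notin\Sigma_*$ and $4\sigma^4AB=D_p(\sigma)$; \ $w^0=\beta\sigma^{-2}+Ax^\sigma+Bx^{-\sigma}$.
\item[(S)] $\sigma\in[1,\infty)$, $D_p(\sigma)=0$ and $B=0$; \ $w^0=\beta\sigma^{-2}+\Xi$ with $\Xi=x^\sigma(A+\ell\log x)$.
\item[(L)] $\sigma=0$ and $A^2+2\beta B=\gamma$; \ $w^0=-\frac12\beta\log^2x+A\log x+B$.
\end{itemize}
Here $\ell=0$ if $\sigma\notin\Z$, while for a positive integer $\sigma=N$
\begin{equation}\label{ell}
\ell=\frac{P_{N+1}(-ab/N)\,P_N(c)}{4^N(N!)^3}\quad(p=0),\qquad
\ell=\Bigl(-\frac cN\Bigr)^{N+1}\frac{P_N(a)P_N(b)}{4^N(N!)^3}\quad(p=1).
\end{equation}
A datum is \emph{trivial} if $p=0$ and $w^0\equiv\pm1$.

\begin{thm}\label{thm1}
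Let $\theta\in\C^3$. Each non-trivial datum yields a solution $y(p,\sigma,A,B;x)$ of $(\mathrm V)$, given by \eqref{chart} with the following convergent series $w$.

$(1)$ For type $(\mathrm P)$,
$$
w=w^0+\sum_{n\ge1}x^nw_n(Ax^\sigma,Bx^{-\sigma}),
$$
where $w_n$ is a polynomial of degree at most $n+1$ with coefficients independent of $A,B$. The series converges in
$$
\Omega(\sigma,A,B)=\{x\in\cR;\ |x|<\ve_0,\ |Ax^{1+\sigma}|<\ve_0,\ |Bx^{1-\sigma}|<\ve_0\},
$$
where $\ve_0>0$ depends only on $\theta$ and on a positive lower bound for $\dist(\sigma,\Sigma_*)$.

$(2)$ For type $(\mathrm S)$, $w=w^0+\sum_{n\ge1,\,j\ge0}c_{nj}x^n\Xi^j$ for small $|x|$ and $|\Xi|$. The $c_{nj}$ are independent of $A$, and $c_{N0}=0$ if $\sigma=N\in\Z$.

$(3)$ For type $(\mathrm L)$, $w=w^0+\sum_{n\ge1}x^nw_n(\log x)$ for small $|x|$ and $|x\log^2x|$, where $w_n$ is a polynomial of degree at most $2n+2$.
\end{thm}

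The following is our main theorem.

\begin{thm}\label{thm2}
For every $\theta\in\C^3$, every solution of $(\mathrm V)$ equals $y(p,\sigma,A,B;x)$ for exactly one non-trivial datum in the table below, in which a purely imaginary $\sigma\ne0$ is normalised by $\im\sigma>0$.
\end{thm}
{\small
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l|l}
p&\text{exponent}&\text{constants}&\text{leading term }w^0\\ \hline
0&0\le\re\sigma<1,\ \sigma\ne0&4\sigma^4AB=D_0(\sigma)&ab\sigma^{-2}+Ax^\sigma+Bx^{-\sigma}\\
0&\sigma\in\{\pm a,\pm b\},\ \re\sigma\ge1&A\in\C,\ B=0&ab\sigma^{-2}+x^\sigma(A+\ell\log x)\\
0&\sigma=0&A^2+2abB=a^2+b^2&-\frac12ab\log^2x+A\log x+B\\ \hline
1&\re\sigma=0,\ \sigma\ne0&4\sigma^4AB=D_1(\sigma)&c\sigma^{-2}+Ax^\sigma+Bx^{-\sigma}\\
1&\sigma=\pm c,\ \re\sigma>0&A\in\C,\ B=0&c^{-1}+x^\sigma(A+\ell\log x)\\
1&\sigma=0&A^2+2cB=1&-\frac12c\log^2x+A\log x+B
\end{array}
$$}

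\begin{rem}\label{rem1}
The solution $y(\sigma,\rho,x)$ of \cite[Theorem 2.1]{Sh} is $y(0,\sigma,A,B;x)$ with
\begin{equation}\label{rho}
A=\frac{(\sigma+a)(\sigma-b)(\theta_0+\theta_x-\sigma)}{2\sigma^2(\theta_0+\theta_x+\sigma)}\,\rho,\qquad
B=\frac{(\sigma-a)(\sigma+b)(\theta_0+\theta_x+\sigma)}{2\sigma^2(\theta_0+\theta_x-\sigma)}\,\rho^{-1}.
\end{equation}
Where $Ax^\sigma$ and $Bx^{-\sigma}$ are bounded, Theorem \ref{thm1} gives $y=(w^0-1+O(x))/(w^0+1+O(x))$ for $p=0$, and $y=1+x(w^0+O(x))$ for $p=1$. These are the oscillatory expressions of \cite[\S2.1]{Sh} without the common factors whose cancellation was left unproved there.
\end{rem}

The table also gives the analogue for (V) of Iwasaki's theorem \cite{Iw} on the sixth equation.

\begin{cor}\label{cor}
A solution of $(\mathrm V)$ has as many branches around $x=0$ as its leading term in the table. If this number $n$ is finite, the solution is a meromorphic function of $x^{1/n}$ on $\C$.
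\end{cor}

\subsection{Analytic continuation}
The first result has no restriction on $|x|$ or $\arg x$.

\begin{thm}\label{thm3}
For every solution $y=y(p,\sigma,A,B;x)$ there are entire functions $F_1,F_2$ on $\C^2$ such that $F_2(t(x))\not\equiv0$ and $y=F_1(t(x))/F_2(t(x))$ on $\cR$, where
\begin{equation}\label{tx}
t(x)=(x^\sigma,\,x^{1-\sigma})\quad\text{if }\sigma\notin\Z,\qquad
t(x)=(1/\log x,\ x\log^2x)\quad\text{if }\sigma\in\Z.
\end{equation}
\end{thm}

Let $\im\sigma\ne0$. The substitution
\begin{equation}\label{shift}
(p,\sigma,A,B)\longmapsto\Bigl(1-p,\ \sigma+1,\ -\frac{D_{1-p}(\sigma+1)}{8(\sigma+1)^4}A,\ -\frac2A\Bigr)
\end{equation}
maps the data with $A\ne0$ bijectively onto those with $B\ne0$. Starting from a non-trivial datum, apply it and its inverse as long as possible. This gives a \emph{chain} $(p_n,\sigma_n,A_n,B_n)$ with $\sigma_n=\sigma+n$, where $n$ runs over an interval of $\Z$ containing $0$.

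\begin{thm}\label{thm4}
All data of a chain yield the same solution of $(\mathrm V)$. The domains $\Omega(\sigma_n,A_n,B_n)$ cover $\{x\in\cR;\ |x|<\ve_1\}$, where $\ve_1>0$ depends only on $\theta$ and $|\im\sigma|$.
\end{thm}

For generic data the square of \eqref{shift} corresponds to the relation in \cite[\S2.2]{Sh}.

\subsection{Distribution of poles, zeros and $1$-points}
Let $w_n^0$ be the leading terms of a chain. A pair $(n,x_*)$ is a \emph{model zero} if $p_n=0$ and $w^0_n(x_*)=1$, a \emph{model pole} if $p_n=0$ and $w^0_n(x_*)=-1$, and a \emph{model $1$-point} if $p_n=1$ and $w^0_n(x_*)=0$. Its multiplicity is that of $x_*$ as a root of this equation. Explicitly, the model points are the solutions of
$$
A_nx^{\sigma_n}=\xi_*(\sigma_n),\qquad B_nx^{-\sigma_n}=\xi_*(-\sigma_n),
$$
where, for zeros, poles and $1$-points respectively,
\begin{equation}\label{xis}
\xi_*(s)=\frac{(s\pm a)(s\mp b)}{2s^2},\qquad-\frac{(s\pm a)(s\pm b)}{2s^2},\qquad\frac{\pm s-c}{2s^2}.
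\end{equation}
They form geometric progressions along spirals or rays.

\begin{thm}\label{thm5}
Let $y=y(p,\sigma,A,B;x)$ with $\im\sigma\ne0$. There are $\ve_2,C>0$, depending only on $\theta$ and $\sigma$, with the following property. To each model zero, pole or $1$-point $(n,x_*)$ with $|x_*|<2\ve_2$ there corresponds a zero, pole or $1$-point $\hat x$ of $y$, respectively, of the same multiplicity and with
$$
|\log\hat x-\log x_*|\le C|x_*|/|\sigma_n| .
$$
The correspondence is injective, and its image contains all the zeros, poles and $1$-points of $y$ in $\{x\in\cR;\ |x|<\ve_2\}$.
\end{thm}

\begin{rem}
If $\sigma$ is real, $y$ omits $0,1,\infty$ near the origin in every sector of finite opening. This follows from Lemma \ref{growth} applied to $F_1$, $F_2$ and $F_1-F_2$.
\end{rem}

\subsection{Monodromy data}
Let $Y$ be the solution of \eqref{lin} with $Y=(I+O(\lambda^{-1}))e^{\lambda J/2}\lambda^{-\theta_\infty J/2}$ as $\lambda\to\infty$ in $-\pi/2<\arg\lambda<3\pi/2$. Let $M_0$, $M_x$ be its monodromy matrices around $\lambda=0$, $x$, as in \cite[\S2.4]{Sh}: for $\arg x=0$ the loops start in the upper half plane, and $M_xM_0$ corresponds to a large positive circle. The system attached to a solution $y$ is recalled in Section \ref{sc6}; it is defined up to conjugation by a diagonal matrix. The invariants of $(M_0,M_x)$ under this conjugation are generated by $\tr M_xM_0$, $(M_0)_{11}$ and $(M_x)_{11}$.

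With $\varkappa=(-1)^p\cos\pi\sigma$, set
$$
T_0(\sigma)=\frac{\cos\pi\theta_0-\varkappa\cos\pi\theta_x+e^{-\pi ib}(\cos\pi\theta_x-\varkappa\cos\pi\theta_0)}{\sin^2\pi\sigma},
$$
and let $T_x(\sigma)$ be the same expression with $\theta_0$ and $\theta_x$ interchanged. Set also
\begin{gather*}
g_p(\sigma)=\frac{2^p\,\Gamma(1+\sigma)^4}{\Gamma_a(\sigma+2-p)\,\Gamma_b(\sigma+2-p)\,\Gamma_c(\sigma+1+p)},\\
G_0(\sigma)=-\pi i\,e^{-\pi i(\sigma-p+b)/2}g_p(\sigma),\qquad G_x(\sigma)=\pi i\,e^{\pi i(\sigma-p-b)/2}g_p(\sigma).
\end{gather*}

\begin{thm}\label{thm6}
For every $\theta\in\C^3$ and every non-trivial datum, $\tr M_xM_0=2(-1)^p\cos\pi\sigma$. Moreover the following hold for $\iota=0,x$.

$(1)$ If $\sigma\notin\Z$, then $(M_\iota)_{11}=T_\iota(\sigma)+G_\iota(\sigma)A+G_\iota(-\sigma)B$.

$(2)$ If $\sigma=0$, then $(M_\iota)_{11}=T_\iota^0+G_\iota(0)B+G_\iota'(0)A-\frac12\beta G_\iota''(0)$, where $T^0_\iota$ is the constant term of the Laurent series of $T_\iota$ at $0$.

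$(3)$ Let $\sigma=N$ be a positive integer. Choose one of $a,b$ $($if $p=0)$ or $c$ $($if $p=1)$ that equals $\pm N$. Replace it by $\pm\sigma'$, keeping the other two of $a,b,c$ fixed. Then
$$
(M_\iota)_{11}=\lim_{\sigma'\to N}\bigl(T_\iota(\sigma')+G_\iota(\sigma')(A-c_N(\sigma'))\bigr),
$$
where the rational function $c_N(\sigma')$ is the coefficient of $x^N$ in the Taylor series $w$ of the datum $(p,\sigma',0,0)$.
\end{thm}

\begin{rem}
These invariants determine $(M_0,M_x)$ up to diagonal conjugation, unless both matrices are upper or both are lower triangular. In that case we do not compute the off-diagonal entries. Theorems \ref{thm1} through \ref{thm5} cover those solutions as well.
\end{rem}

\section{Systems equivalent to (V)}\label{sc3}
As in \cite[\S6]{Sh}, put $y=\tanh^2(v/2)$. Then (V) becomes
$$
\delta^2v=\frac{(a+b)^2}8\frac{\sinh(v/2)}{\cosh^3(v/2)}-\frac{(a-b)^2}8\frac{\cosh(v/2)}{\sinh^3(v/2)}+\frac{cx}2\sinh v+\frac{x^2}8\sinh2v .
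$$
The two unknowns in \eqref{chart} are $w_{(0)}=\cosh v$ and $w_{(1)}=-4e^{-v}/x$, so that
\begin{equation}\label{w01}
w_{(0)}=-\frac2{xw_{(1)}}-\frac{xw_{(1)}}8 .
\end{equation}
When $w_{(0)}$ is large we always take the determination of $w_{(1)}$ with $xw_{(1)}$ small. Substitution shows that in both cases (V) is equivalent to
\begin{gather}
\delta^2w=Qw-\beta+\tfrac12xk\,(w^2-\alpha),\qquad \delta Q=xk\,\delta w,\label{sys}\\
(\delta w)^2-Q(w^2-\alpha)+2\beta w=\gamma,\label{con}
\end{gather}
together with $w^2\not\equiv\alpha$. Here $k=c+xw/2$ if $p=0$, and
$$
k=\frac{(a+b)^2(1+q)}{4(1-q)^3}-\frac{(a-b)^2(1-q)}{4(1+q)^3}-\frac{cx}8+\frac{x^2q}{32},\qquad q=\frac{xw}4,
$$
if $p=1$. More precisely, if $Q$ is defined by \eqref{con}, the first equation of \eqref{sys} is (V), and the second follows by differentiation. The left side of \eqref{con} is a first integral of \eqref{sys}. In both cases $k$ is holomorphic in $(x,xw)$ near $(0,0)$. Every leading term solves \eqref{sys} and \eqref{con} with $k=0$, $Q=\sigma^2$, unless $\ell\ne0$.

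Where $Q\ne0$, introduce $s,\xi,\eta$ by
\begin{equation}\label{var}
Q=s^2,\qquad w=\beta s^{-2}+\xi+\eta,\qquad\delta w=s(\xi-\eta).
\end{equation}
Then \eqref{con} reads
\begin{equation}\label{con2}
\xi\eta-D_p(s)/(4s^4)=0 .
\end{equation}
Under this relation \eqref{sys} is equivalent to
\begin{equation}\label{sys2}
\begin{split}
\delta s&=\tfrac12xk(\xi-\eta),\\
\delta\xi&=(s+\beta xks^{-3})\xi+xk\mu(s),\\
\delta\eta&=-(s+\beta xks^{-3})\eta-xk\mu(s),
\end{split}
\end{equation}
where $\mu(s)=(2\beta^2-\gamma s^2)/(4s^5)$. To verify this, differentiate \eqref{var} and use
$$
w^2-\alpha=(\xi-\eta)^2+2\beta s^{-2}(\xi+\eta)+4s\mu(s),
$$
which is another form of \eqref{con2}. Since $(D_p(s)/(4s^4))'=-2\mu(s)$, the left side of \eqref{con2} is a first integral of \eqref{sys2}.

By a \emph{spiral} we mean a path $\log x=\tau_0-(1+i\omega)\tau$, $\tau\to+\infty$, with $\omega\in\R$. It is a ray if $\omega=0$. Along it $|x^\sigma|\asymp|x|^{r(\sigma)}$, where $r(\sigma)=\re((1+i\omega)\sigma)$.

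\section{Proof of Theorem \ref{thm1}}\label{sc4}
For $\sigma=N$ the number $\ell$ is here defined by a recursion. Its value \eqref{ell} is obtained in Section \ref{ssc9.3} and is not used before.

\subsection{Type (P)}\label{ssc4.1}
Let $0<d\le\min\{1,\dist(\sigma,\Sigma_*)\}$. Then $|n+j\sigma|\ge d$ for all integers $n\ge1$, $|j|\le n$. Put $X_+=Ax^{1+\sigma}$, $X_-=Bx^{1-\sigma}$ and
\begin{equation}\label{ans}
s=\sigma+\psi,\qquad\xi=e^{\phi}(Ax^\sigma+f_+),\qquad\eta=e^{-\phi}(Bx^{-\sigma}+f_-).
\end{equation}
Then $x\xi$, $x\eta$, $xw$ and $k$ are holomorphic functions of $x,X_\pm,\psi,\phi,f_\pm$. With $h=\frac12k(x\xi-x\eta)$, system \eqref{sys2} follows from
\begin{equation}\label{fix}
\psi=\delta^{-1}h,\qquad\phi=\delta^{-2}h+\delta^{-1}(\beta xks^{-3}),\qquad f_\pm=\pm(\delta\mp\sigma)^{-1}\bigl(xk\mu(s)e^{\mp\phi}\bigr).
\end{equation}

Let $\mathfrak A$ be the Banach algebra of power series $\sum f_{ijl}x^iX_+^jX_-^l$ in three independent variables, with the norm $\sum|f_{ijl}|\ve_0^{i+j+l}$. The operator $\delta$ multiplies a monomial by $i+j+l+(j-l)\sigma$. Hence $\|\delta^{-1}\|\le1/d$ on series without constant term, and $\|(\delta\mp\sigma)^{-1}\|\le1/d$ on $x\mathfrak A$.

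Let $\psi,\phi$ have no constant term and $f_\pm\in x\mathfrak A$, all with norms at most $d/2$. Then $\|s^{-1}\|\le2/|\sigma|$, and $x\xi$, $x\eta$, $xw$ have norms $O(\ve_0)$. So the right sides of \eqref{fix} have norms and Lipschitz constants $O(\ve_0)$, with constants depending only on $\theta$ and $d$. For small $\ve_0$ there is a unique fixed point, holomorphic in $(\theta,\sigma)$. In $\Omega(\sigma,A,B)$ it satisfies
\begin{equation}\label{est}
|\psi|+|\phi|\le C(|x|+|X_+|+|X_-|),\qquad|f_\pm|\le C|x|\,|\sigma|^{-3},
\end{equation}
where $C=C(\theta,d)$; we may also assume $|xw|<1$ there.

The domain $\Omega(\sigma,A,B)$ is convex in $\log x$, and contains the end of a spiral with $|r(\sigma)|<1$. Along it $s\to\sigma$ and $\xi\eta\to AB$. Hence the first integral \eqref{con2} vanishes, and \eqref{var} gives the series in (1). By the symmetry $(s,\xi,\eta)\mapsto(-s,\eta,\xi)$ of \eqref{sys2}, the data $(p,\sigma,A,B)$ and $(p,-\sigma,B,A)$ give the same $w$.

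\subsection{Type (S)}\label{ssc4.2}
Let $N$ be the integer part of the exponent. For later use we let $(\theta,\sigma)$ vary in a small complex neighbourhood of the given value, subject to $D_p(\sigma)=0$. For $U=(s-\sigma,\xi,\eta)^T$, system \eqref{sys2} has the form
$$
\delta U=\Lambda U+R(x,U),\qquad\Lambda=\diag[0,\sigma,-\sigma],\qquad R(0,U)=(s-\sigma)(0,\xi,-\eta)^T,
$$
with $R$ holomorphic near $(0,0)$. Write $e_2=(0,1,0)^T$. We choose a polynomial $\Pi=\sum_{n=1}^N\Pi_nx^n$ and a number $\ell(\sigma)$ such that
$$
\delta\Pi+\ell(\sigma)x^Ne_2=\Lambda\Pi+R(x,\Pi)+O(x^{N+1}).
$$
This determines $\Pi_1,\dots,\Pi_{N-1}$ and the first and third entries of $\Pi_N$. The second entry of $\Pi_N$ is fixed by requiring that $\beta s^{-2}+\xi+\eta$, evaluated at $U=\Pi$, have no term in $x^N$. The remaining equation defines $\ell(\sigma)$. All these are holomorphic in the parameters. Let
\begin{equation}\label{Xi}
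\Xi=Ax^\sigma+\ell(\sigma)\frac{x^\sigma-x^N}{\sigma-N},\qquad\text{so that}\quad\delta\Xi=\sigma\Xi+\ell(\sigma)x^N;
\end{equation}
for $\sigma=N$ the quotient means $x^N\log x$. The substitution $U=\Pi+\Xi e_2+V$ gives
\begin{equation}\label{V}
(\delta-\Lambda)V=R(x,\Pi+\Xi e_2+V)-R(x,\Pi)+x^{N+1}R_1(x)
\end{equation}
with $R_1$ holomorphic.

Consider series $V=\sum V_{nj}x^n\Xi^j$ over $n\ge1$, $j\ge0$, $n+Nj\ge N+1$, with the norm $\sum|V_{nj}|\ve^n(K\ve^N)^j$. The right side of \eqref{V} is again of this form. For these $(n,j)$, the eigenvalues of $n+j\sigma-\Lambda$ have modulus at least $d_1(n+j)$, for some $d_1>0$. The remaining part $\ell(\sigma)x^N\partial_\Xi$ of $\delta$ multiplies the norm of a monomial by $j|\ell(\sigma)|/K$. So for a fixed large $K$, the operator $(\delta-\Lambda)^{-1}$ is bounded uniformly in $\ve$. The right side of \eqref{V} has norm $O(\ve^2)$ at $V=0$ and Lipschitz constant $O(\ve)$ on $\|V\|\le\ve$. For small $\ve$ we obtain a solution, holomorphic in $x$, $\Xi$ and the parameters. It satisfies \eqref{con2}, because $U\to0$ along a ray and $D_p(\sigma)=0$.

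For $\sigma=N$ this is (2), with $\ell=\ell(N)$. For $\sigma\ne N$ we have
\begin{equation}\label{At}
\Xi=\tilde Ax^\sigma-\frac{\ell(\sigma)}{\sigma-N}x^N,\qquad\tilde A=A+\frac{\ell(\sigma)}{\sigma-N},
\end{equation}
and expansion in $x$ and $\tilde Ax^\sigma$ gives (2) for the datum $(p,\sigma,\tilde A,0)$.

\subsection{Type (L)}\label{ssc4.3}
Let $\mathfrak M$ be the space of series $\sum_{n\ge0}\sum_{j=0}^{2n+2}f_{nj}x^n\log^jx$ with the norm $\sum|f_{nj}|\ve^n8^{j-2n}$. The series with $j\le2n$ form a Banach algebra $\mathfrak L$, and $\mathfrak M$ is a Banach module over it. Multiplication by $x$ maps $\mathfrak M$ into $\mathfrak L$ with norm at most $\ve$. On the terms with a given $n\ge1$ we have $\delta=n+\partial/\partial\log x$, and the second summand has norm at most $(2n+2)/8\le n/2$. Thus $\|\delta^{-1}\|\le2$ on series with $n\ge1$. For such a series $V\in\mathfrak M$ put
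$$
w=w^0+\delta^{-1}V,\qquad Q=\delta^{-1}\bigl(xk(\delta w^0+V)\bigr)\in\mathfrak L .
$$
Then \eqref{sys} becomes $V=\delta^{-1}(Qw+\frac12xk(w^2-\alpha))$. On $\|V\|\le1$ the right side has norm and Lipschitz constant $O(\ve)$, so it has a fixed point for small $\ve$. Letting $x\to0$ along a ray, we find that the left side of \eqref{con} equals $A^2+2\beta B=\gamma$. This gives the series in (3).

It remains to see when $w^2\equiv\alpha$. For $p=1$ this is excluded by \eqref{con}. For $p=0$, the series show that a constant $w$ has $w^0\equiv w$. So non-trivial data give solutions of (V), and Theorem \ref{thm1} is proved. Conversely, a trivial datum has $\mu(\sigma)=0$ if $\sigma\ne0$, and $\beta=0$ if $\sigma=0$. For it the three constructions return $w\equiv w^0$.

\section{Lemmas on uniqueness}\label{sc5}
The first lemma treats small exponents uniformly.

\begin{lem}\label{small}
Fix a ray. Let $|\sigma|\le1/10$, and let $w^0$ solve $\delta^2w^0=\sigma^2w^0-\beta$. Then \eqref{sys} has exactly one solution such that $Q\to\sigma^2$ and
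$$
|w-w^0|+|\delta w-\delta w^0|=o(|x|^{|\re\sigma|})
$$
along the ray. It depends continuously on $\theta$, $\sigma$, $w^0(1)$ and $\delta w^0(1)$.
\end{lem}
\begin{proof}
Consider the equations
\begin{align*}
Q&=\sigma^2+\int_0^xk\,\delta w\,dt,\\
w&=w^0+\int_0^x\frac{\sinh(\sigma\log(x/t))}\sigma\Bigl((Q-\sigma^2)w+\frac{tk}2(w^2-\alpha)\Bigr)\frac{dt}t .
\end{align*}
If $|w|+|\delta w|=O(|x|^{-1/9})$, the last integral and its image under $\delta$ are $O(|x|^{7/9})$. No non-zero solution of $\delta^2f=\sigma^2f$ is $o(|x|^{|\re\sigma|})$. Hence the solutions in question are exactly the solutions of these equations with $|w|+|\delta w|=O(|x|^{-1/9})$. Substitute the first equation into the second, and use the norm $\sup_{|x|\le\ve}|x|^{1/9}(|w|+|\delta w|)$. On any fixed ball centred at $w^0$, the integral has norm and Lipschitz constant $O(\ve^{8/9})$, locally uniformly in the parameters. The contraction principle gives the lemma.
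\end{proof}

The series of type (L), and those of type (P) with $|\sigma|\le1/10$, are solutions of this kind.

\begin{lem}\label{rec}
Let $(w,Q)$ solve \eqref{sys} and \eqref{con} along a spiral, and suppose that
\begin{equation}\label{bound}
|w|+|\delta w|=O(|x|^{\kappa-1})\qquad\text{for some }\kappa\in(0,1).
\end{equation}
Then $Q$ has a limit $\sigma^2$. Choose $\sigma$ with $r=r(\sigma)\ge0$, and assume that the spiral is a ray or that $0<r<1$. Then there is exactly one pair $(A,B)$, with $B=0$ if $r\ge1$, such that $(p,\sigma,A,B)$ is a datum and $w$ is its series.
\end{lem}
\begin{proof}
By \eqref{sys}, $\delta Q=O(|x|^\kappa)$, and so $Q=\sigma^2+O(|x|^\kappa)$. If $\sigma\ne0$, use \eqref{var} with $\psi=s-\sigma=O(|x|^\kappa)$, and set $\phi=\int_0^x(\psi+\beta tks^{-3})\,dt/t$. Then \eqref{sys2} gives
\begin{equation}\label{int}
\delta(x^{-\sigma}e^{-\phi}\xi)=O(|x|^{1-r}),\qquad\delta(x^{\sigma}e^{\phi}\eta)=O(|x|^{1+r}).
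\end{equation}

(i) Suppose that $\sigma\ne0$ and $r<1$. Then $\sigma\notin\Sigma_*$. The two functions differentiated in \eqref{int} have limits $A$ and $B$, and \eqref{ans} holds with $f_\pm=O(x)$. By \eqref{con2}, $4\sigma^4AB=D_p(\sigma)$. The functions $\psi,\phi,f_\pm$ satisfy \eqref{fix}, where $(\delta-\nu)^{-1}f$ is read as $x^\nu\int_0^xt^{-\nu-1}f\,dt$. So do the series of Section \ref{ssc4.1} for this datum. Let $m(x)$ be the supremum of the difference of the two solutions on the spiral between $0$ and $x$. Then \eqref{fix} yields $m(x)\le C|x|^{1-r}m(x)$, so they coincide. The pair $(A,B)$ is unique, since it consists of the limits above.

(ii) Suppose that $r\ge1$, the spiral being a ray. By \eqref{bound}, $x^\sigma\eta\to0$. So \eqref{int} gives $\eta=O(x)$ and $\xi=O(x\log x)$. Thus $U=(\psi,\xi,\eta)^T=O(|x|^\kappa)$, and $D_p(\sigma)=0$ by \eqref{con2}. Let $U_A$ be the solution for the datum $(p,\sigma,A,0)$, which is of type (P) or (S). By either construction,
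\begin{equation}\label{UA}
U_A-U_0=Ax^\sigma(e_2+o(1)).
\end{equation}
The difference of two solutions that are $O(|x|^\kappa)$ satisfies a linear system $\delta E=(\Lambda+O(|x|^\kappa))E$. The perturbation is integrable with respect to $\log x$. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, this system has a fundamental matrix $(I+o(1))x^\Lambda$. So a solution $E$ tending to $0$ equals $Cx^\sigma(e_2+o(1))$ for a constant $C$, and vanishes identically if $C=0$. Applying this to $U-U_0$ and then to $U-U_A$, we get $U=U_A$ for exactly one $A$.

(iii) Suppose that $\sigma=0$, the spiral being a ray. Then $\delta^2w+\beta=O(|x|^\kappa)(1+|w|)$. If $w=O(|x|^{-m})$ with $m\ge\kappa$, two integrations give $w=O(|x|^{-m+\kappa/2})$. After finitely many steps $0<m<\kappa$, and then $\delta^2w+\beta=O(|x|^{\kappa-m})$. Hence $w-w^0$ and $\delta(w-w^0)$ are $O(|x|^{\kappa-m})$ for a unique $w^0=-\frac12\beta\log^2x+A\log x+B$. By \eqref{con}, $A^2+2\beta B=\gamma$. Lemma \ref{small} identifies $w$ with the series of type (L).
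\end{proof}

\begin{rem}\label{same}
For non-real $\sigma$, the solution built in Section \ref{ssc4.2} is that of the datum $(p,\sigma,\tilde A,0)$ of type (P). Indeed, for $\tilde A=0$ both are holomorphic at $x=0$, so their difference has $C=0$ in (ii). The general case follows from \eqref{UA}.
\end{rem}

\section{Factorisation of the isomonodromy solution}\label{sc6}
Let $y$ be any solution of (V), and put $\kappa_\pm=(\theta_0\pm\theta_x+\theta_\infty)/2$. Near a point $x_0\in\cR$ with $y(x_0)\ne0,1,\infty$ and $\log x_0\neq0$, define $z$, and $u\ne0$ up to a constant factor, by
\begin{equation}\label{zu}
\begin{split}
\delta y&=xy-2z(y-1)^2-(y-1)(\kappa_-y-\theta_0-\kappa_+),\\
\delta\log u&=-\theta_\infty-2z-\theta_0+y(z+\kappa_-)+(z+\kappa_+)/y .
\end{split}
\end{equation}
By \cite[Appendix C]{JM}, after the rescaling which moves the pole $\lambda=1$ to $\lambda=x$, the matrices
$$
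\cA_0=\begin{pmatrix}z+\frac{\theta_0}2&-u(z+\theta_0)\\ z/u&-z-\frac{\theta_0}2\end{pmatrix},\qquad
\cA_x=\begin{pmatrix}-z-\frac{\theta_0+\theta_\infty}2&uy(z+\kappa_-)\\-(z+\kappa_+)/(uy)&z+\frac{\theta_0+\theta_\infty}2\end{pmatrix}
$$
make \eqref{lin} compatible with $\partial_xY=-(\lambda-x)^{-1}\cA_xY$. This is the system attached to $y$. For $\zeta\in\C$ let $\Phi(\zeta,x)$ solve
\begin{equation}\label{Phi}
\delta\Phi=(\cA_0+\cA_x+x\zeta J/2)\Phi,\qquad\Phi(\zeta,x_0)=I .
\end{equation}
It is invertible and entire in $\zeta$. Call $v_1/v_2$ the \emph{slope} of a vector $(v_1,v_2)^T$. Equations \eqref{zu} state precisely that $u$ and $uy$ satisfy the Riccati equations for the slope of a solution of \eqref{Phi} with $\zeta=0$ and $\zeta=1$, respectively. Hence there are constant vectors $\mathbf v_0,\mathbf v_1$, of finite non-zero slopes, such that
\begin{equation}\label{slope}
y(x)=\frac{\text{slope of }\Phi(1,x)\mathbf v_1}{\text{slope of }\Phi(0,x)\mathbf v_0}.
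\end{equation}
This holds even if $\cA_0$ or $\cA_x$ is triangular or zero.

\begin{prop}\label{glob}
Let $\sigma$ be any number with $\tr M_xM_0=\pm2\cos\pi\sigma$, and let $t(x)$ be as in \eqref{tx}. Then $y=F_1(t(x))/F_2(t(x))$ for some entire functions $F_1,F_2$ on $\C^2$ with $F_2(t(x))\not\equiv0$.
\end{prop}

We use Birkhoff's theorem \cite{Si}: a holomorphic invertible matrix near a circle $|\lambda|=\varrho$ can be written as $H_-\lambda^KH_+$. Here $K$ is a diagonal integer matrix, $H_+$ is holomorphic and invertible on the closed disc, and $H_-$ is so on $\varrho\le|\lambda|\le\infty$.

\begin{proof}
\emph{Step 1: a factorisation problem.} Let $Y(\lambda,x)$ be a common fundamental solution of the two linear equations, for $x$ near $x_0$. After multiplying it by a constant matrix, we have $Y(\lambda,x_0)=Z(\lambda)\lambda^L$, where $Z$ is single-valued, holomorphic and invertible for $|x_0|<|\lambda|<\infty$. Since $\det M_xM_0=1$, we may take
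$$
L=lI+\diag[\sigma,0]\quad(\sigma\notin\Z),\qquad L=lI+\epsilon\Delta\quad(\sigma\in\Z)
$$
with $l,\epsilon\in\C$. The matrix $\Psi(\lambda,x)=Y(\lambda,x)Y(\lambda,x_0)^{-1}$ solves $\partial_x\Psi=-(\lambda-x)^{-1}\cA_x\Psi$ with $\Psi(\lambda,x_0)=I$. So it is holomorphic and invertible for $2|x_0|<|\lambda|\le\infty$, and $\Psi(\infty,x)=I$. Likewise $Y(x\zeta,x)Y(x_0\zeta,x_0)^{-1}$ solves \eqref{Phi}, and so equals $\Phi(\zeta,x)$. Comparing the two expressions for $Y(\lambda,x)$, we get
$$
\Psi(\lambda,x)Z(\lambda)x^Lx_0^{-L}Z(x_0\lambda/x)^{-1}=\Phi(\lambda/x,x).
$$
By Birkhoff's theorem, $x_0^{-L}Z(x_0\zeta)^{-1}=Z_-(1/\zeta)C\zeta^KZ_+(\zeta)$ with $C$ constant and $Z_-(0)=I$. This identity continues $Z_+$ to $\C$ and $Z_-$ to the unit disc, as holomorphic invertible matrices. With $\Theta=x^{L-lI}$ we obtain
\begin{equation}\label{fac}
\Psi HR=\Psi_+,
\end{equation}
where
\begin{equation}\label{HR}
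\begin{gathered}
H=Z(\lambda)\,\Theta Z_-(x/\lambda)\Theta^{-1},\qquad R=\Theta C\lambda^K,\\
\Psi_+(\lambda)=x^{-l}\Phi(\lambda/x,x)Z_+(\lambda/x)^{-1}x^K .
\end{gathered}
\end{equation}
The matrix $\Psi_+$ is invertible and entire in $\lambda$.

\emph{Step 2: two independent variables.} Let $t=(t_1,t_2)\in\C^2$, and substitute into $H$ and $R$
$$
x=t_1t_2,\quad\Theta=\diag[t_1,1]\quad(\sigma\notin\Z);\qquad x=t_1^2t_2,\quad\Theta=I+\epsilon t_1^{-1}\Delta\quad(\sigma\in\Z).
$$
At $t=t(x)$ we recover the former matrices. Since $Z_-(x/\lambda)-I$ is divisible by $x$, conjugation by $\Theta$ creates no pole at $t_1=0$. It does not change the determinant either. Thus $H$ is holomorphic and invertible for all $t$ and $|\lambda|>\max\{|x_0|,|x|\}$, while $R$ is rational in $t$.

Fix a ball $\mathcal B\subset\C^2$ containing $t^0=t(x_0)$, and $\varrho>\max\{2|x_0|,\sup_{\mathcal B}|x|\}$. Let $W$ be the Banach space of row vectors with absolutely convergent Fourier series on $|\lambda|=\varrho$. Let $W_+$ and $W_-$ be the subspaces with only non-negative and only non-positive powers of $\lambda$. For $t_1t_2\ne0$ and a row $\mathbf e$ of $I$, consider the problem
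\begin{equation}\label{RH}
f\in W_-,\qquad f(\infty)=\mathbf e,\qquad fHR\in W_+ .
\end{equation}
By \eqref{fac}, the operator $f\mapsto(fHR\bmod W_+,\,f(\infty))$ from $W_-$ to $(W/W_+)\oplus\C^2$ is invertible at $t^0$, where $\Psi=I$. So near $t^0$ the problem has a unique solution, holomorphic in $t$. At $t=t(x)$ it is the corresponding row of $\Psi$.

\emph{Step 3: meromorphic continuation.} Let $t^*$ be any point of $\mathcal B$, possibly with $t^*_1t^*_2=0$. Write $H(\lambda,t^*)=H_-\lambda^{K'}H_+$, and take an integer $m$ exceeding the moduli of the entries of $K$ and $K'$. The operator
$$
W_-\longrightarrow W/\lambda^{-m}W_+,\qquad f\longmapsto fH,
$$
is surjective with finite-dimensional kernel at $t^*$, because this is so for multiplication by $\lambda^{K'}$. Hence on a connected neighbourhood $O$ of $t^*$ its kernel has a basis $f_1(t),\dots,f_n(t)$ holomorphic in $t$.

A solution of \eqref{RH} lies in this kernel, since $W_+R^{-1}\subset\lambda^{-m}W_+$. For $f=\sum c_jf_j$ we have $fHR\in\lambda^{-2m}W_+$. Therefore \eqref{RH} is a finite linear system for the $c_j$, with coefficients meromorphic on $O$. The ranks of its matrix and of its augmented matrix are constant off a proper analytic subset. So there are two possibilities. Either \eqref{RH} is uniquely solvable on a dense open subset of $O$, and its solution is meromorphic on $O$ by Cramer's rule; or it is uniquely solvable only on a nowhere dense subset of $O$. Overlapping neighbourhoods are of the same kind, and the first possibility holds at $t^0$. Since $\mathcal B$ is connected, the solution is meromorphic on all of $\mathcal B$.

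\emph{Step 4: conclusion.} Thus $\Psi$ and $\Psi_+=\Psi HR$ are meromorphic in $t\in\mathcal B$, with rows in $W$. By Cauchy's formula so are $\Psi_+(0)$ and $\Psi_+(x)$. By \eqref{slope} and \eqref{HR}, $y=F(t(x))$ near $x_0$, where
$$
F(t)=\frac{\text{slope of }\Psi_+(x)x^{-K}Z_+(1)\mathbf v_1}{\text{slope of }\Psi_+(0)x^{-K}Z_+(0)\mathbf v_0}
$$
is meromorphic on $\mathcal B$ and holomorphic at $t^0$. A solution of \eqref{RH} for one radius is a solution for every larger radius, so the germ of $F$ at $t^0$ does not depend on $\mathcal B$ or $\varrho$. Hence $F$ is meromorphic on $\C^2$. By Poincar\'e's theorem it is a quotient $F_1/F_2$ of entire functions which are coprime at each point; in particular $F_2(t^0)\ne0$. The identity for $y$ extends to $\cR$ by analytic continuation.
\end{proof}

In Proposition \ref{glob} we may always choose $0\le\re\sigma<1$.

\begin{lem}\label{growth}
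Let $0\le\re\sigma<1$. Given finitely many entire functions $F$ with $F(t(x))\not\equiv0$, there is an open sector in which each satisfies
$$
|F(t(x))|\asymp|x|^\nu|\log x|^m\qquad(x\to0)
$$
for some $\nu\in\R$, $m\in\Z$ depending on $F$. If $\sigma$ is real, any sector of finite opening will do.
\end{lem}
\begin{proof}
If $\sigma=0$, write $F=t_2^\nu(Ct_1^j+O(t_1^{j+1})+O(t_2))$ with $C\ne0$. This gives the claim.

Otherwise we show that, in sectors of finite opening,
$$
F(t(x))=x^\nu\bigl(h(x^{i\im\sigma})+o(1)\bigr)
$$
with $h\not\equiv0$ holomorphic on $\C\setminus\{0\}$, and $h$ constant if $\sigma$ is real. For $\re\sigma=0$, expand $F$ in powers of $t_2=x/t_1$ and take the first non-zero term. For $\re\sigma>0$, collect equal exponents $j\sigma+l(1-\sigma)$ in the Taylor series of $F$. Only finitely many have real part below a given bound, and we take the non-zero terms of least real part. Since $|x^{i\im\sigma}|=e^{-\im\sigma\arg x}$, it now suffices to choose a sector corresponding to a closed annulus free from zeros of the functions $h$.
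\end{proof}

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{sc7}
Let $y$ be a solution of (V). Apply Proposition \ref{glob} and Lemma \ref{growth} to
$$
w_{(0)}=\frac{1+y}{1-y}=\frac{F_2+F_1}{F_2-F_1}.
$$
Either $w_{(0)}\equiv0$, or $|w_{(0)}|\asymp|x|^\nu|\log x|^m$ in some open sector.

If $w_{(0)}\equiv0$ or $\nu>-1$, Cauchy's estimate in the variable $\log x$ gives \eqref{bound} on a ray inside the sector. Lemma \ref{rec} then yields a datum in one of the first three rows of the table.

If $\nu\le-1$, then $w_{(0)}\to\infty$, and \eqref{w01} gives $w_{(1)}=O(|\log x|^{|m|})$ in the sector. So Lemma \ref{rec} applies with $p=1$. If the resulting exponent has $0<\re\sigma<1$, then $B=0$, because otherwise $w_{(1)}\sim Bx^{-\sigma}$. Hence the datum is in one of the last three rows. In both cases it is non-trivial, since $y\not\equiv0,\infty$.

Conversely, the series of every datum in the table converges on the end of every ray, and satisfies \eqref{bound} and $Q\to\sigma^2$ there. For $p=0$ this gives $|y-1|\ge C|x|^{1-\kappa}$ with $C>0$. For $p=1$ the table gives $y-1=O(x\log^2x)$. Thus $y$ determines $p$, then $w$, and then $\sigma$. By Lemma \ref{rec} it determines $(A,B)$. This proves Theorem \ref{thm2}.

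Continuation around the origin replaces the solution with leading term $w^0(x)$ by that with leading term $w^0(e^{2\pi i}x)$. This is clear from the series for types (P) and (S), and follows from Lemma \ref{small} for type (L). By the uniqueness just proved, $y$ and $w^0$ have the same number of branches. Suppose this number $n$ is finite. For types (P) and (S), the series is then a convergent Laurent series in $x^{1/n}$ with finite principal part. For type (L), $w^0$ is constant, so $w$ is single-valued and bounded near $0$. This proves Corollary \ref{cor}.

\section{Proofs of Theorems \ref{thm4} and \ref{thm5}}\label{sc8}
\subsection{Proof of Theorem \ref{thm4}}
Let $A\ne0$. Since $\im\sigma\ne0$, there is a spiral with $r(\sigma)=-1/2$. Along it $w\sim Ax^\sigma$ and $\delta w\sim\sigma w$. By \eqref{w01}, the unknown $\tilde w$ with label $1-p$ satisfies
$$
\tilde w\sim-2A^{-1}x^{-\sigma-1},\qquad\delta\tilde w\sim-(\sigma+1)\tilde w,\qquad|\tilde w|\asymp|x|^{-1/2}.
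$$
By \eqref{con}, the corresponding $Q$ tends to $(\sigma+1)^2$, and $r(\sigma+1)=1/2$. Lemma \ref{rec} shows that $\tilde w$ is the series of a datum with exponent $\sigma+1$. Its last entry must be $-2/A$, so it is the datum \eqref{shift}. This proves the first assertion.

With $d=\min\{1,|\im\sigma|\}$, one $\ve_0$ and one constant in \eqref{est} serve for the whole chain. The products $A_nB_n=D_{p_n}(\sigma_n)/(4\sigma_n^4)$ are bounded in terms of $\theta$ and $d$. Put $\xi_n=A_nx^{\sigma_n}$ and $\eta_n=B_nx^{-\sigma_n}$. For consecutive indices of the chain and small $|x|$,
\begin{equation}\label{mono}
x\,\xi_n\eta_{n+1}=-2,\qquad|\xi_{n+1}|=\tfrac12|A_{n+1}B_{n+1}x\,\xi_n|\le\tfrac12|\xi_n| .
\end{equation}
Also $\xi_n=0$ exactly when $n$ is the last index, and $\eta_n=0$ exactly when it is the first. So for each such $x$ there is a least $n$ with $|\xi_n|\le|x|^{-1/2}$. By \eqref{mono}, $|\eta_n|\le2|x|^{-1/2}$. Hence $x\in\Omega(\sigma_n,A_n,B_n)$ as soon as $2|x|^{1/2}<\ve_0$.

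\subsection{Proof of Theorem \ref{thm5}}
The constants below depend only on $\theta$ and $\sigma$. Let $\hat x$ be a zero, pole or $1$-point with $|\hat x|$ small, and choose $n$ with $\hat x\in\Omega(\sigma_n,A_n,B_n)$. In this domain $w$ is holomorphic and $|xw|<1$. So by \eqref{chart}, a zero or pole has $p_n=0$ and $w=\pm1$, while a $1$-point has $p_n=1$ and $w=0$. By \eqref{con}, the value of $(w,\delta w)$ at $\hat x$ is respectively
$$
(w_*,w_*')=(1,\pm(a-b)),\qquad(-1,\mp(a+b)),\qquad(0,\pm1).
$$
Fix one of these pairs. By \eqref{var}, the condition $(w,\delta w)=(w_*,w'_*)$ is equivalent to
\begin{equation}\label{pt}
\xi=\xi_*(s),\quad\eta=\xi_*(-s),\qquad\text{where}\quad\xi_*(s)=\tfrac12(w_*-\beta s^{-2}+w_*'s^{-1}).
\end{equation}
These are the functions \eqref{xis}, and $\xi_*(s)\xi_*(-s)=D_{p_n}(s)/(4s^4)$. The same computation for $w^0_n$ describes the model points.

By \eqref{ans} and \eqref{est}, $\xi_n$ and $\eta_n$ are bounded at a solution of \eqref{pt}. So we work in the region $E_n$ where $|x|$ is small and $|\xi_n|,|\eta_n|\le C_1$, for a large fixed $C_1$. There $\psi,\phi=O(x)$ and $f_\pm=O(x\sigma_n^{-3})$. The regions $E_n$ are disjoint, because \eqref{mono} gives $|\xi_n\eta_{n'}|\ge2/|x|$ for $n<n'$.

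(i) Suppose that $\xi_*(\sigma_n)\ne0$. Since $(w_*,w_*')\ne(0,0)$, we have $|\xi_*(\sigma_n)|\ge C^{-1}|\sigma_n|^{-1}$ for all such $n$. Also $\xi_*(s)-\xi_*(\sigma_n)=O(x\sigma_n^{-2})$. So $\xi_*(s)\ne0$, and by \eqref{con2} the first equation of \eqref{pt} implies the second. The first equation has the form
\begin{equation}\label{rou}
\xi_n=\xi_*(\sigma_n)(1+O(x)).
\end{equation}
If $A_n=0$, there is neither a solution nor a model point. Otherwise let $x_*$ be a model point, and put $\zeta=\sigma_n(\log x-\log x_*)$. The disc $|\zeta|\le d$ lies in $E_n$, and $|x|\le e|x_*|$ on it. There \eqref{rou} reads $e^\zeta=1+O(x_*)$. By Rouch\'e's theorem it has exactly one root in the disc, and this root is $O(x_*)$. The discs of different model points are disjoint, and every solution of \eqref{rou} lies in one of them.

If $w_*'\ne0$, both the point and its model are simple. If $w'_*=0$, both are double, because then $\delta^2w=2s^2\xi_*(s)\ne0$ at the point, and likewise for $w_n^0$.

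(ii) If $\xi_*(-\sigma_n)\ne0$, the same argument applies to $\eta$.

(iii) Suppose that $\xi_*(\sigma_n)=\xi_*(-\sigma_n)=0$. Then $w_*'=0$, $w_*=\beta\sigma_n^{-2}$ and $A_nB_n=0$; say $B_n=0$. The datum $(p_n,\sigma_n,0,0)$ is trivial, and gives $w\equiv w_*$. Hence $A_n\ne0$, and the power series $\beta s^{-2}+e^\phi f_++e^{-\phi}f_--w_*$ in $x$ and $X_+=x\xi_n$ is divisible by $X_+$. Thus $w-w_*=\xi_n(1+O(x))\ne0$ in $E_n$. There is no model point either, since $w_n^0-w_*=\xi_n$.

Finally, $\hat x$ determines $n$, because the $E_n$ are disjoint, and it determines $(w_*,w_*')$. So the correspondence is injective.

\section{Proofs of Theorems \ref{thm3} and \ref{thm6}, and of formula \eqref{ell}}\label{sc9}
The normalised solution of \eqref{lin} depends holomorphically on the coefficients \cite{Si}. So the three invariants are holomorphic functions of $\theta$ and of the initial values of $y$ at any point where $y\ne0,1,\infty$.

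\subsection{The generic case}
We use the following form of Jimbo's formula \cite{J}, given in \cite[Theorem 2.1, \S\S2.4, 8 and 9.1]{Sh}. Suppose that $0<\re\sigma<1$, $\rho\ne0$, $\theta_0,\theta_x\notin\Z$ and $(\sigma^2-(\theta_0\pm\theta_x)^2)(\sigma^2-b^2)\ne0$. Let $A,B$ be as in \eqref{rho}. Then (V) has a solution with $y=1-2B^{-1}x^\sigma(1+o(1))$ in sectors, for which
$$
M_0=C_\infty^{-1}\hat MC_\infty,\qquad\hat M=C_0^{-1}e^{\pi i\theta_0J}C_0,\qquad M_xM_0=C_\infty^{-1}e^{\pi i\sigma J}C_\infty .
$$
Here
\begin{gather*}
C_\infty=\begin{pmatrix}
-\dfrac{e^{-\pi i(\sigma+b)/2}\Gamma(-\sigma)}{\Gamma(1-\frac{\sigma-b}2)}&-\dfrac{\Gamma(-\sigma)}{\Gamma(1-\frac{\sigma+b}2)}\\[0.4cm]
-\dfrac{e^{\pi i(\sigma-b)/2}\Gamma(\sigma)}{\Gamma(\frac{\sigma+b}2)}&\dfrac{\Gamma(\sigma)}{\Gamma(\frac{\sigma-b}2)}
\end{pmatrix},\\
C_0=\begin{pmatrix}\chi(\theta_0,\sigma)&\chi(\theta_0,-\sigma)\\ \chi(-\theta_0,\sigma)&\chi(-\theta_0,-\sigma)\end{pmatrix}\diag\Bigl[1,\frac{2\rho}{\sigma+b}\Bigr],\\
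\chi(\vartheta,\sigma)=\frac{e^{\pi i(\sigma-\vartheta+\theta_x)/2}\Gamma(1-\sigma)\Gamma(-\vartheta)}{\Gamma(-\frac{\sigma+\vartheta+\theta_x}2)\Gamma(1-\frac{\sigma+\vartheta-\theta_x}2)} .
\end{gather*}
By Lemma \ref{rec} this solution is $y(0,\sigma,A,B;x)$. The reflection formula for $\Gamma$ and \eqref{rho} give
\begin{gather*}
\frac{\hat M_{11}+\hat M_{22}}2=\cos\pi\theta_0,\qquad\frac{\hat M_{11}-\hat M_{22}}2=i\,\frac{\cos\pi\theta_x-\cos\pi\theta_0\cos\pi\sigma}{\sin\pi\sigma},\\
\hat M_{12}=\frac{4\pi i\sigma e^{-\pi i\sigma}\Gamma(1+\sigma)^2A}{(\sigma^2-b^2)\Gamma_a(2+\sigma)\Gamma_c(1+\sigma)},\qquad
\hat M_{21}=\frac{\pi i\sigma e^{\pi i\sigma}\Gamma(1-\sigma)^2B}{\Gamma_a(2-\sigma)\Gamma_c(1-\sigma)} .
\end{gather*}
Moreover $\det C_\infty=1/\sigma$, and for any matrix $S$
\begin{align*}
(C_\infty^{-1}SC_\infty)_{11}={}&\frac{S_{11}+S_{22}}2+i\,\frac{\cos\pi\sigma-e^{-\pi ib}}{\sin\pi\sigma}\cdot\frac{S_{11}-S_{22}}2\\
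&-\frac{\sigma e^{\pi i(\sigma-b)/2}\Gamma(\sigma)^2}{\Gamma_b(\sigma)}S_{12}-\frac{\sigma e^{-\pi i(\sigma+b)/2}\Gamma(-\sigma)^2}{\Gamma_b(2-\sigma)}S_{21}.
\end{align*}
Taking $S=\hat M$ and $S=e^{\pi i\sigma J}\hat M^{-1}$, we obtain (1) of Theorem \ref{thm6} for these data. The trace formula holds for them too, and it is preserved in each step below.

\subsection{All data}
The pairs of a parameter $\theta$ and a datum of type (P) with $p=0$, $AB\ne0$ form a connected manifold with coordinates $(\theta,\sigma,A)$. Formula (1) holds on it by the identity theorem. Perturbing $\sigma$, we extend it by continuity to all non-trivial data of type (P) with $p=0$. If $(1,\sigma+1,A',B')$ is the image of $(0,\sigma,A,B)$ under \eqref{shift}, then
$$
g_1(\sigma+1)A'=g_0(\sigma)A,\qquad g_1(-\sigma-1)B'=-g_0(-\sigma)B .
$$
So the right side of (1) is unchanged. By Theorem \ref{thm4} and continuity, (1) holds for type (P) with $p=1$. By Remark \ref{same}, a solution of type (S) with $\sigma\notin\Z$ is a limit of solutions of type (P) with the same $A$ and $B=0$. This completes the proof of (1).

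Take a datum of type (L). For small $\sigma\ne0$ choose $A_\sigma\to A$ with $A_\sigma^2-\sigma^2(B^2-\alpha)+2\beta B=\gamma$. The solution of $\delta^2w^0=\sigma^2w^0-\beta$ with $w^0(1)=B$, $\delta w^0(1)=A_\sigma$ is a leading term of type (P). Its coefficients of $x^{\pm\sigma}$ are $\frac12(B-\beta\sigma^{-2}\pm A_\sigma/\sigma)$. By Lemma \ref{small}, $(M_\iota)_{11}$ is the limit as $\sigma\to0$ of
$$
T_\iota(\sigma)+(B-\beta\sigma^{-2})\frac{G_\iota(\sigma)+G_\iota(-\sigma)}2+A_\sigma\frac{G_\iota(\sigma)-G_\iota(-\sigma)}{2\sigma}.
$$
This gives (2).

For (3), fix $A$ in \eqref{Xi} and let the exponent $\sigma'$ tend to $N$. The solution of Section \ref{ssc4.2} is continuous in $\sigma'$. By \eqref{At} and the normalisation of $\Pi_N$, we have $c_N(\sigma')=-\ell(\sigma')/(\sigma'-N)$ and $\tilde A=A-c_N(\sigma')$. So (3) follows from (1) and Remark \ref{same}. This proves Theorem \ref{thm6}. Theorem \ref{thm3} follows from the trace formula and Proposition \ref{glob}.

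\subsection{The coefficient $\ell$}\label{ssc9.3}
Since the limit in (3) is finite,
\begin{equation}\label{res}
G_0(N)\,\ell=-\operatorname*{Res}_{\sigma'=N}T_0(\sigma'),
\end{equation}
where $\theta$ varies with $\sigma'$ as described there. We use $\sin\pi\theta_0=\cos\frac{\pi(a-c)}2$ and
\begin{equation}\label{Pn}
P_n(t)=2^n\pi^{-1}\cos\tfrac{\pi(n-t)}2\;\Gamma_t(n+1),\qquad P_n(-t)=(-1)^nP_n(t).
\end{equation}

Let $p=0$. Equations \eqref{sys} and \eqref{con} are invariant under $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$, so we may assume $a=\sigma'$. Then $T_0=(e^{-\pi ib}\sin\pi\theta_0-\sin\pi\theta_x)/\sin\pi a$, and \eqref{res} becomes
$$
\frac{(N!)^3\,\ell}{\Gamma_b(N+2)\Gamma_c(N+1)}=-\frac2{\pi^2}\sin\frac{\pi(N+b)}2\cos\frac{\pi(N-c)}2 .
$$
Let $p=1$ and $c=\pm\sigma'$. Then $T_0=(e^{-\pi ib}\sin\pi\theta_0+\sin\pi\theta_x)/\sin\pi c$, and \eqref{res} becomes
$$
\frac{(N!)^3\,\ell}{\Gamma_a(N+1)\Gamma_b(N+1)}=\mp\frac1{\pi^2}\cos\frac{\pi(N\mp a)}2\cos\frac{\pi(N+b)}2 .
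$$
By \eqref{Pn}, these give \eqref{ell} for generic values of the two remaining parameters. Since $\ell$ is continuous in them, \eqref{ell} holds for all values.

\end{document}
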